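\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\gve}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}

\begin{document}

\title[$\Ext$ as a BV algebra via homogeneous cochains]{$\Ext$ as a Batalin-Vilkovisky algebra via homogeneous cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
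Kowalzig proved that the complex computing $\Ext$ over a left Hopf algebroid is cocyclic for coefficients in a stable anti Yetter-Drinfel'd contramodule, and that it is a cyclic operad with multiplication when this contramodule is the base algebra. We give a short proof of both statements. On homogeneous cochains, the cyclic operator rotates a polygon and operadic composition glues two polygons along a side. Their compatibility is then a single application of contraassociativity. The proof involves no dual bialgebroid, bimodule category or finiteness condition, and it uses the translation map only through its definition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many cohomology rings carry a Gerstenhaber bracket. When the bracket is generated by a differential of degree $-1$, one speaks of a Batalin-Vilkovisky (BV) algebra. Examples include
\begin{itemize}
\item the Hochschild cohomology of a symmetric algebra \cite{Tra, Men1};
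\item $\Ext^\bullet_H(k,k)$ for a Hopf algebra $H$ whose antipode squares to conjugation by a grouplike element \cite{Men2};
\item the self-extensions of the unit in a unimodular pivotal finite tensor category \cite{SchWoi}.
\end{itemize}
The central theorem of \cite{Kow2} is a criterion for $\Ext^\bullet_U(A,A)$ to be a BV algebra, valid for any left Hopf algebroid $(U,A)$. It contains the first two examples.

\subsection{Aims and objectives}
Our aim is to simplify the proof of this theorem.

The original argument starts with $U$ finitely generated projective over $A$. It computes the Hopf structure of the dual $U^*$, matches coefficients over $U^*$ with coefficients over $U$, and transports a cocyclic structure from the complex computing $\Cotor_{U^*}$. The resulting relations are then observed to persist without finiteness. Compatibility with operadic composition is a further computation with iterated translation maps.

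A second approach to the cocyclic operator uses trace functors in the sense of Kaledin \cite{Kal}. In \cite{KobSha}, \cite[\S4.3]{Kow2} and \cite{Kow3}, such a functor is obtained by showing that the category of $U$-modules is biclosed and comparing its two internal Homs. This leads to a description of the coefficients as the centre of a bimodule category. To our knowledge, the operadic statement, on which the BV structure depends, has not been treated in this way.

Here both statements are proved by direct inspection of the \emph{homogeneous} cochains, that is, the $U$-linear maps on $U\otimes_A\cdots\otimes_A U$.

\subsection{Main results}
The theorem in question is \cite[Thm.~1.2]{Kow2}. Its notation is explained in \S\ref{prelim}.

\begin{theorem}[Kowalzig]
\label{main}
Let $(U,A)$ be a left Hopf algebroid and $(M,\gamma)$ a stable anti Yetter-Drinfel'd contramodule over $U$.
\begin{enumerate}
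\item[(i)] The cosimplicial $k$-module $C^\bullet(U,M)=\Hom_\Aop(U^{\otimes_\Aop\bullet},M)$ is cocyclic with respect to
\begin{equation}
\label{tau}
(\tau f)(u^1,\ldots,u^n)=\gamma\big(u^1_+f(u^2_+,\ldots,u^n_+,u^n_-\cdots u^1_-(-))\big).
\end{equation}
\item[(ii)] If $M=A$, then $\tau$ makes $C(U,A)$ a cyclic operad with multiplication. Hence $H^\bullet(U,A)$, which is $\Ext^\bullet_U(A,A)$ when $U_\ract$ is projective, is a BV algebra.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{cyclic} and \S\ref{gluing}. Like the original, it quotes two earlier results: the existence of the operad $C(U,A)$, and Menichi's passage from cyclic operads to BV algebras. No result of \cite{Kow2} is used.

The main point is Lemma \ref{glue}. In the usual formula for $f\circ_i g$, every argument of $g$ is comultiplied and half of the resulting legs are multiplied together, which is hard to combine with \eqref{tau}. In homogeneous coordinates only the two outer factors are comultiplied, and no product in $U$ occurs. The cyclic operad identity then takes four lines, none of which contains a translation map.

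Several ideas come from earlier work. The map in Lemma \ref{rot} is the trace of \cite[Thm.~4.15]{Kow2} and \cite{Kow3}, which builds on \cite{KobSha}. We only shorten its treatment, by reading off each property from the corresponding axiom. That a trace and a comonoid produce a cyclic object is a principle from \cite{HKS}. The change of coordinates in Lemma \ref{coord} is the iterated Hopf-Galois map of \cite{KowKra1}. The gluing formula is modelled on the operad of singular cochains of Gerstenhaber and Voronov \cite{GerVor}, a cyclic version of which appears in \cite[\S5]{War}.

In \S\ref{yd}, which is not needed for Theorem \ref{main}, we show that the same computation gives the supplement \cite[Thm.~5.1(ii)]{Kow2} on Yetter-Drinfel'd algebras as coefficients.

\section{Preliminaries}
\label{prelim}

We work over a commutative ring $k$. An unadorned $\otimes$ always means $\otimes_A$.

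\subsection{Cyclic operads and Batalin-Vilkovisky algebras}
Let $C^\bullet$ be a cosimplicial $k$-module, with cofaces $\delta_0,\ldots,\delta_{n+1}$ and codegeneracies $\sigma_0,\ldots,\sigma_{n-1}$ defined on $C^n$. It is \emph{cocyclic} with respect to maps $\tau\colon C^n\to C^n$ if, on $C^n$ and for $i,j\geq1$,
\begin{equation}
\label{cocyc}
\begin{gathered}
\tau\delta_i=\delta_{i-1}\tau,\qquad \tau\sigma_j=\sigma_{j-1}\tau,\\
\tau\delta_0=\delta_{n+1},\qquad \tau\sigma_0=\sigma_{n-1}\tau^2,\qquad \tau^{n+1}=\id.
\end{gathered}
\end{equation}

Let $O$ be a nonsymmetric operad of $k$-modules with identity $\mathbf 1$. A \emph{multiplication} on $O$ consists of $\mu\in O(2)$ and $e\in O(0)$ with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\mathbf 1$. It makes $O$ cosimplicial by
\begin{equation}
\label{opcos}
\delta_0f=\mu\circ_2f,\quad \delta_if=f\circ_i\mu,\quad \delta_{n+1}f=\mu\circ_1f,\quad \sigma_{i-1}f=f\circ_ie
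\end{equation}
for $f\in O(n)$ and $1\leq i\leq n$, and the cohomology is a Gerstenhaber algebra. A \emph{cyclic operad with multiplication} has in addition linear maps $\tau\colon O(n)\to O(n)$ such that $\tau^{n+1}=\id$, $\tau\mathbf 1=\mathbf 1$, $\tau\mu=\mu$, and
\begin{align}
\label{op1}
\tau(f\circ_ig)&=\tau f\circ_{i-1}g &&(2\leq i\leq p,\ q\geq0),\\
\label{op2}
\tau(f\circ_1g)&=\tau g\circ_q\tau f &&(p,q\geq1)
\end{align}
for $f\in O(p)$ and $g\in O(q)$.

\begin{theorem}[{\cite[Thm.~1.4]{Men1}}]
\label{menichi}
A cyclic operad with multiplication is a cocyclic $k$-module, and Connes' operator $B$ makes its simplicial cohomology a BV algebra.
\end{theorem}

\subsection{Left Hopf algebroids}
Let $(U,A,s,t,\Delta,\gve)$ be a left bialgebroid; see \cite{Sch} for background. A left $U$-module is an $A$-bimodule by $a\lact x\ract b=s(a)t(b)x$, and $\Hom_\Aop$ denotes the maps that respect $\ract$. Left $U$-modules form a monoidal category, with action $u(x\otimes y)=u_{(1)}x\otimes u_{(2)}y$ on $X\otimes Y$. The unit is $A$, always with the action $ua=\gve(us(a))$, and we identify $A\otimes X=X=X\otimes A$. The maps $\Delta\colon U\to U\otimes U$ and $\gve\colon U\to A$ are $U$-linear.

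Let $U\otimes_\Aop X$ be the tensor product in which $ut(a)\otimes_\Aop x=u\otimes_\Aop t(a)x$. One calls $U$ a \emph{left Hopf algebroid} if
$$
\alpha\colon U\otimes_\Aop U\to U\otimes U,\qquad u\otimes_\Aop v\mapsto u_{(1)}\otimes u_{(2)}v
$$
is bijective, which we assume from now on. The \emph{translation map} is $u_+\otimes_\Aop u_-=\alpha^{-1}(u\otimes1)$. Thus $u_{+(1)}\otimes u_{+(2)}u_-=u\otimes1$, and so
\begin{equation}
\label{transl}
u_+(x\otimes u_-y)=ux\otimes y
\end{equation}
in any tensor product of two $U$-modules. For a right $A$-linear map $f$ between $U$-modules, put $(u\rightslice f)(y)=u_+f(u_-y)$.

\subsection{Contramodules}
Given a map $\gamma\colon\Hom_\Aop(U,M)\to M$, we write $\gamma_wf(w)$ for $\gamma(f)$, treating $w$ like a variable of integration.

\begin{dfn}[{\cite[Def.~4.3]{Kow2}}]
An \emph{anti Yetter-Drinfel'd (aYD) contramodule} is a left $U$-module $M$ with a $k$-linear map $\gamma\colon\Hom_\Aop(U,M)\to M$ such that
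\begin{align}
\label{lin}
\gamma_wf(a\lact w)&=\gamma(f)\ract a,\\
\label{ass}
\gamma_v\gamma_w\,g(v\otimes w)&=\gamma_w\,g(w_{(1)}\otimes w_{(2)}),\\
\label{unit}
\gamma_w\big(m\ract(wa)\big)&=a\lact m,\\
\label{ayd}
u\,\gamma(f)&=\gamma_w\,(u_{(2)}\rightslice f)(wu_{(1)})
\end{align}
for all $a\in A$, $m\in M$, $u\in U$ and all right $A$-linear $f\colon U\to M$ and $g\colon U\otimes U\to M$. It is \emph{stable} if
\begin{equation}
\label{stable}
\gamma_w(wm)=m.
\end{equation}
\end{dfn}

The contramodule axioms proper are \eqref{lin}, the \emph{contraassociativity} \eqref{ass}, and the case $a=1$ of \eqref{unit}. For general $a$, equation \eqref{unit} says that the left $A$-action induced by $\gamma$ is the given one. As noted in \cite[Rem.~4.4]{Kow2}, equations \eqref{unit} and \eqref{ass} give
\begin{equation}
\label{bal}
\gamma_v\big(a\lact f(v)\big)=\gamma_v\gamma_wf\big(v\ract(wa)\big)=\gamma_wf\big(w_{(1)}\ract(w_{(2)}a)\big)=\gamma_wf\big(wt(a)\big).
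\end{equation}
In particular, any representative of $\Delta u$ in $U\otimes_kU$ may be used in \eqref{ayd}.

\subsection{The complex computing $\Ext$}
Let $M$ be a $U$-module. In the definition of $C^n(U,M)$, the algebra $A$ acts by $\ract$ on the first tensor factor, and $C^0(U,M)=M$. The cofaces are
\begin{equation}
\label{cofaces}
(\delta_if)(u^1,\ldots,u^{n+1})=
\begin{cases}
f\big(u^1,\ldots,u^nt(\gve(u^{n+1}))\big)& i=0,\\
f(u^1,\ldots,u^{n-i+1}u^{n-i+2},\ldots,u^{n+1})& 1\leq i\leq n,\\
u^1f(u^2,\ldots,u^{n+1})& i=n+1,
\end{cases}
\end{equation}
where $(\delta_0m)(u)=m\ract\gve(u)$ in degree zero. The codegeneracy $\sigma_j$ inserts $1$ in front of the last $j$ arguments. The cohomology is denoted by $H^\bullet(U,M)$. This complex is $\Hom_U(-,M)$ applied to the bar resolution $U^{\otimes_\Aop(\bullet+1)}$ of $A$. If $U_\ract$ is projective then so is this resolution, and $H^\bullet(U,M)=\Ext^\bullet_U(A,M)$.

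For every left bialgebroid, $C(U,A)$ is an operad with multiplication; see \cite{KowKra2} and \cite[Thm.~3.1]{Kow1}. As in \cite[(5.1)]{Kow2}, we number the inputs from the right. For $f$ and $g$ of degrees $p$ and $q$, and $l=p-i$, the composition is
\begin{multline}
\label{comp}
(f\circ_ig)(u^1,\ldots,u^l,v^1,\ldots,v^q,z^1,\ldots,z^{i-1})\\
=f\big(u^1,\ldots,u^l,\ g(v^1_{(1)},\ldots,v^q_{(1)})\lact v^1_{(2)}\cdots v^q_{(2)},\ z^1,\ldots,z^{i-1}\big),
\end{multline}
and $e=1_A$, $\mathbf 1=\gve$, $\mu(u,v)=\gve(uv)$.

\section{Cyclic structures on homogeneous cochains}
\label{cyclic}

In this section, $M$ is a stable aYD contramodule.

\subsection{Rotation}
The contraaction lets us carry a tensor factor from one end of the argument to the other.

\begin{lem}
\label{rot}
For $U$-modules $X$ and $Y$, the formula
$$
(\rho_YF)(y\otimes x)=\gamma_wF(x\otimes wy)
$$
defines a map $\rho_Y\colon\Hom_U(X\otimes Y,M)\to\Hom_U(Y\otimes X,M)$ with the following properties.
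\begin{enumerate}
\item[(a)] $\rho_{Y'}\big(F\circ(g\otimes h)\big)=\rho_YF\circ(h\otimes g)$ for $U$-linear $g\colon X'\to X$ and $h\colon Y'\to Y$.
\item[(b)] $\rho_Y\rho_Z=\rho_{Y\otimes Z}$ on $\Hom_U(X\otimes Y\otimes Z,M)$.
\item[(c)] $\rho_Y=\id$ if $Y=A$ or $X=A$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{bal} to $f(w)=F(x\otimes wy)$. It shows that the formula takes the same value on $(y,a\lact x)$ and on $(y\ract a,x)$, so $\rho_YF$ is well defined. It is $U$-linear because
$$
u\,\gamma_wF(x\otimes wy)
\overset{\eqref{ayd}}{=}\gamma_wF\big(u_{(2)+}(x\otimes u_{(2)-}wu_{(1)}y)\big)
\overset{\eqref{transl}}{=}\gamma_wF(u_{(2)}x\otimes wu_{(1)}y).
$$
Property (a) holds since $h(wy)=wh(y)$. Evaluated on $y\otimes z\otimes x$, property (b) reads
$$
\gamma_v\gamma_wF(x\otimes vy\otimes wz)=\gamma_wF(x\otimes w_{(1)}y\otimes w_{(2)}z),
$$
which is \eqref{ass}. The two cases of (c) read $\gamma_w(F(x)\ract\gve(w))=F(x)$ and $\gamma_w(wF(y))=F(y)$, which are \eqref{unit} and \eqref{stable}.
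\end{proof}

\subsection{Homogeneous cochains}
Let $P_n=U^{\otimes(n+1)}$ with the diagonal action, and number its factors $n,\ldots,1,0$ from left to right. Write $\gve_i$ and $\Delta_i$ for $\gve$ and $\Delta$ applied to factor $i$. A \emph{homogeneous $n$-cochain} is an element of $\Hom_U(P_n,M)$.

For $u\in U$ and any $U$-module $X$, define an operator
$$
[u]\colon X\to U\otimes X,\qquad [u]x=1\otimes ux.
$$
For elements of a group, $[g_1]\cdots[g_n]1$ is the familiar simplex $1\otimes g_1\otimes g_1g_2\otimes\cdots\otimes g_1\cdots g_n$. Directly from the definition, we have
\begin{equation}
\label{rules}
(\id\otimes h)[u]x=[u]h(x),\qquad [u](x\otimes y)=([u_{(1)}]x)\otimes u_{(2)}y
\end{equation}
for every $U$-linear map $h$.

\begin{lem}
\label{coord}
The assignment $F\mapsto f$ given by $f(u^1,\ldots,u^n)=F([u^1]\cdots[u^n]1)$ is an isomorphism $\Hom_U(P_n,M)\simeq C^n(U,M)$. Under it, $\delta_iF=F\circ\gve_i$ and $\sigma_jF=F\circ\Delta_j$, and the operator \eqref{tau} is $\tau=\rho_U$.
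\end{lem}

\begin{proof}
Applying $-\otimes_UX$ to $\alpha$ gives an isomorphism $U\otimes_\Aop X\to U\otimes X$, $u\otimes_\Aop x\mapsto u(1\otimes x)$. By induction,
$$
U^{\otimes_\Aop(n+1)}\to P_n,\qquad (u^0,\ldots,u^n)\mapsto u^0[u^1]\cdots[u^n]1
$$
is an isomorphism of $U$-modules, where $U$ acts on $u^0$ in the source. The $U$-linear maps from the source to $M$ correspond to $C^n(U,M)$ by setting $u^0=1$. This proves the first claim.

By the first rule in \eqref{rules}, applying $\gve$ or $\Delta$ to a factor of $[u^1]\cdots[u^n]1$ amounts to applying it to the leading factor $1$ of a tail $[u^{l+1}]\cdots[u^n]1$. The coproduct doubles this $1$, that is, it inserts $[1]$. The counit deletes it. For $0<l<n$ this replaces $[u^l][u^{l+1}]$ by $[u^lu^{l+1}]$, for $l=0$ it replaces $[u^1]$ by $u^1$, and for $l=n$ it replaces $[u^n]1=1\otimes u^n$ by $t(\gve(u^n))$. These are the three cases of \eqref{cofaces}.

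Finally, $(\rho_UF)([u^1]\cdots[u^n]1)=\gamma_wF\big((u^1[u^2]\cdots[u^n]1)\otimes w\big)$. Using \eqref{transl} once for each of $u^1,\ldots,u^n$ gives
$$
(u^1[u^2]\cdots[u^n]1)\otimes w=u^1_+[u^2_+]\cdots[u^n_+][u^n_-\cdots u^1_-w]1,
$$
and we obtain \eqref{tau}. In degree zero, $\tau$ is understood as $m\mapsto\gamma_w(wm)=m$.
\end{proof}

From now on we identify $f$ with $F$.

\subsection{The cocyclic module}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We check \eqref{cocyc} for $\tau=\rho_U$ by means of Lemma \ref{rot}. For $i,j\geq1$, the maps $\gve_i$ and $\Delta_j$ have the form $g\otimes\id_U$, so the first two relations are instances of (a). By (a), (b) and (c), the other three are
\begin{align*}
\tau\big(F\circ(\id\otimes\gve)\big)&=\rho_AF\circ(\gve\otimes\id)=\delta_{n+1}F,\\
\tau\big(F\circ(\id\otimes\Delta)\big)&=\rho_{U\otimes U}F\circ(\Delta\otimes\id)=\sigma_{n-1}\tau^2F,\\
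\tau^{n+1}F&=\rho_{P_n}F=F.\qedhere
\end{align*}
\end{proof}

\section{Operadic structures and the Batalin-Vilkovisky algebra}

\subsection{Composition as gluing}
\label{gluing}
For $G\in\Hom_U(P_q,A)$, consider the $U$-linear map
$$
D_G=(\id_U\otimes G\otimes\id_U)\,\Delta_{q+1}\Delta_0\colon\ P_q\to U\otimes A\otimes U=U\otimes U.
$$
For $q\geq1$ this is
$$
D_G(v\otimes y\otimes u)=v_{(1)}\otimes G(v_{(2)}\otimes y\otimes u_{(1)})\otimes u_{(2)},\qquad u,v\in U,\ y\in U^{\otimes(q-1)}.
$$

\begin{lem}
\label{glue}
On homogeneous cochains, the composition \eqref{comp} is
\begin{equation}
\label{homcomp}
F\circ_iG=F\circ\big(\id^{\otimes(p-i)}\otimes D_G\otimes\id^{\otimes(i-1)}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $y=[z^1]\cdots[z^{i-1}]1$ and apply $D_G\otimes\id$ to $[v^1]\cdots[v^q]y$. The two coproducts give
\begin{equation}
\label{double}
[1][v^1]\cdots[v^q][1]y=1\otimes\big([v^1_{(1)}]\cdots[v^q_{(1)}]1\big)\otimes v^1_{(2)}\cdots v^q_{(2)}y,
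\end{equation}
by the second rule in \eqref{rules}. Applying $G$ to the middle term yields
$$
\big[g(v^1_{(1)},\ldots,v^q_{(1)})\lact v^1_{(2)}\cdots v^q_{(2)}\big]y.
$$
By the first rule in \eqref{rules}, we may put $[u^1]\cdots[u^{p-i}]$ in front. Applying $F$ then gives \eqref{comp}.
\end{proof}

Picture the factors of $P_n$ as the vertices of a polygon. The side from $i$ to $i-1$ is the $i$th input, and the side from $0$ to $n$ is the output. Formula \eqref{homcomp} glues the output of $G$ to an input of $F$, and the two common vertices are shared by means of $\Delta$. Identity \eqref{op2} describes the same glued polygon with its output moved from $F$ to $G$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The homogeneous forms of $e$, $\mathbf 1$ and $\mu$ are $\gve$, $\gve^{\otimes2}$ and $\gve^{\otimes3}$. They are fixed by $\tau$ by Lemma \ref{rot}(a) and (c), and $\tau^{n+1}=\id$ holds by part (i). For $i\geq2$, the map $D_G$ in \eqref{homcomp} does not touch the last factor, so \eqref{op1} is an instance of Lemma \ref{rot}(a).

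For \eqref{op2}, let $u,v\in U$, $x\in U^{\otimes(p-1)}$ and $y\in U^{\otimes(q-1)}$, and fix representatives of $\Delta u$ and $\Delta v$. Then
\begin{equation}
\label{key}
\begin{split}
\tau(F&\circ_1G)(u\otimes x\otimes v\otimes y)\\
&=\gamma_wF\big(x\otimes v_{(1)}\otimes G(v_{(2)}\otimes y\otimes w_{(1)}u_{(1)})\otimes w_{(2)}u_{(2)}\big)\\
&=\gamma_w\gamma_zF\big(x\otimes v_{(1)}\otimes G(v_{(2)}\otimes y\otimes wu_{(1)})\otimes zu_{(2)}\big)\\
&=\gamma_w\big((\tau F)(u_{(2)}\otimes x\otimes v_{(1)})\cdot G(v_{(2)}\otimes y\otimes wu_{(1)})\big)\\
&=(\tau G)\big(u_{(1)}\otimes(\tau F)(u_{(2)}\otimes x\otimes v_{(1)})\otimes v_{(2)}\otimes y\big).
\end{split}
\end{equation}
The second equality is \eqref{ass}. The third is the definition of $\tau F$ followed by its right $A$-linearity. The fourth is the left $A$-linearity of $G$ followed by the definition of $\tau G$. By \eqref{homcomp}, the last line is $(\tau G\circ_q\tau F)(u\otimes x\otimes v\otimes y)$. Hence $C(U,A)$ is a cyclic operad with multiplication.

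Since $D_\mu=\id\otimes\gve\otimes\id$, $D_e=\Delta$ and $(\gve\otimes\gve)D_F=F$, the operators \eqref{opcos} are those of Lemma \ref{coord}. The cohomology of the operad is therefore $H^\bullet(U,A)$, and Theorem \ref{menichi} makes it a BV algebra.
\end{proof}

\subsection{Yetter-Drinfel'd algebras as coefficients}
\label{yd}
The proof of Theorem \ref{main} is now complete. We extend it to the coefficients of \cite[Thm.~5.1(ii)]{Kow2}.

By \cite[Prop.~4.4]{Sch}, a Yetter-Drinfel'd module $N$ with coaction $n\mapsto n_{(-1)}\otimes n_{(0)}$ is the same as a $U$-module with natural $U$-linear maps
$$
c_Y\colon N\otimes Y\to Y\otimes N,\qquad n\otimes y\mapsto n_{(-1)}y\otimes n_{(0)},
$$
such that $c_A=\id$ and $c_{Y\otimes Z}=(\id\otimes c_Z)(c_Y\otimes\id)$. Let $N$ be a \emph{braided commutative Yetter-Drinfel'd algebra}, that is, a monoid among such modules with $n\cdot n'=(n_{(-1)}n')\cdot n_{(0)}$.

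By \cite[Thm.~3.1]{Kow1}, $C(U,N)$ is an operad with multiplication, with cohomology $H^\bullet(U,N)$. Its elements $e,\mathbf 1,\mu$ are the previous ones followed by the unit $A\to N$. Its composition is obtained by replacing the right hand side of \eqref{comp} with
\begin{equation}
\label{compN}
f\big(u^1_{(1)},\ldots,u^l_{(1)},\,n_{(-1)}v^1_{(2)}\cdots v^q_{(2)},\,z^1,\ldots,z^{i-1}\big)\cdot\big(u^1_{(2)}\cdots u^l_{(2)}n_{(0)}\big),
\end{equation}
where $n=g(v^1_{(1)},\ldots,v^q_{(1)})$. For a right $A$-linear map $f$ from a $U$-module $Y$ to $N$ or to $A$, put $(f*n)(y)=f(n_{(-1)}y)\cdot n_{(0)}$, where $A$ multiplies through $\lact$.

\begin{theorem}
\label{thmN}
Suppose that the $U$-module $N$ is a stable aYD contramodule with
\begin{equation}
\label{Nlin}
\gamma(f*n)=\gamma(f)\cdot n,\qquad f\in\Hom_\Aop(U,N),\ n\in N.
\end{equation}
Then \eqref{tau} makes $C(U,N)$ a cyclic operad with multiplication, and $H^\bullet(U,N)$ is a BV algebra.
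\end{theorem}

\begin{proof}
We allow an element of $N$ among the arguments of a homogeneous cochain by setting
$$
F(x\otimes n\otimes y)=F(x\otimes n_{(-1)}y)\cdot n_{(0)}.
$$
This gives a meaning to \eqref{homcomp}, where $D_G$ now takes values in $U\otimes N\otimes U$. Applying $G$ and then $c$ to \eqref{double} gives $([n_{(-1)}v^1_{(2)}\cdots v^q_{(2)}]y)\otimes n_{(0)}$. Putting $[u^1]\cdots[u^l]$ in front and using \eqref{rules}, we see that \eqref{homcomp} is \eqref{compN}.

We have
\begin{gather*}
F(x\otimes n)=F(x)\cdot n,\qquad F(n\otimes x)=n\cdot F(x),\\
\gamma_wF(x\otimes n\otimes y\otimes wu)=(\tau F)(u\otimes x\otimes n\otimes y).
\end{gather*}
The first rule is $c_A=\id$. The second is the $U$-linearity of $F$ together with braided commutativity. The third follows by moving $n$ past $y$ with $c$ and then applying \eqref{Nlin}.

The third rule gives \eqref{op1}, and the three together justify the last two steps of \eqref{key}, which gives \eqref{op2}. The remaining axioms follow from Lemma \ref{rot} as before, and Theorem \ref{menichi} applies.
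\end{proof}

Finiteness is needed only to produce such a contraaction from one on $A$.

\begin{prop}
\label{finite}
Let $U_\ract$ be finitely generated projective and $(A,\gamma)$ an aYD contramodule. Then
$$
\gamma^N(\phi*n)=\gamma(\phi)\lact n,\qquad \phi\in\Hom_\Aop(U,A),\ n\in N,
$$
defines an aYD contramodule structure on $N$ which satisfies \eqref{Nlin}.
\end{prop}

\begin{proof}
By \cite[\S3]{Sch}, $\rightslice$ is a $U$-action, and currying identifies $\Hom_U(X\otimes Y,Z)$ with $\Hom_U(X,\Hom_\Aop(Y,Z))$. Let $Y$ be a $U$-module with $Y_\ract$ finitely generated projective, with dual basis $e_j\in Y$, $e^j\in Y^*=\Hom_\Aop(Y,A)$. By currying, the following maps are $U$-linear: the evaluation $\ev\colon Y^*\otimes Y\to A$, the canonical isomorphisms $Z\otimes Y^*\simeq\Hom_\Aop(Y,Z)$, the coevaluation $1\mapsto\sum_je_j\otimes e^j$, and
$$
\kappa\colon Y^*\otimes N\to\Hom_\Aop(Y,N)\simeq N\otimes Y^*,\qquad\phi\otimes n\mapsto\phi*n.
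$$
A standard argument (compare \cite{DPS}) shows that $\kappa$ is inverse to $c_{Y^*}$. Namely, naturality of $c$ for evaluation and coevaluation gives
\begin{align*}
\big(\kappa\,c_{Y^*}(n\otimes\phi)\big)(y)&=(\ev\otimes\id)\,c_{Y^*\otimes Y}(n\otimes\phi\otimes y)=n\ract\phi(y),\\
c_{Y^*}\kappa(\phi\otimes n)&=\textstyle\sum_j(\ev\otimes\id)\big(\phi\otimes c_{Y\otimes Y^*}(n\otimes e_j\otimes e^j)\big)=\phi\otimes n.
\end{align*}
This applies to $Y=U$ and $Y=U\otimes U$. So $\gamma^N$ is well defined by \eqref{lin}, and it suffices to check the axioms on maps of the form $\phi*n$.

The product of $N$ is colinear, so $(\phi*n)*n'=\phi*(n\cdot n')$. This gives \eqref{Nlin}, and \eqref{lin} is its special case $n=a\lact1_N$.

For the $U$-linear map $\phi(w)=wa$, naturality of $c$ gives $(\phi*n)(w)=n\ract(wa)$. Moreover, $\gamma(\phi)=a$ by \eqref{unit} for $A$. This gives \eqref{unit} for $N$.

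Let $g=\phi*n$ with $\phi\in(U\otimes U)^*$, and put $\phi'(v)=\gamma_w\phi(v\otimes w)$. Then $\gamma^N_wg(v\otimes w)=(\phi'*n)(v)$ and $g\circ\Delta=(\phi\circ\Delta)*n$. So \eqref{ass} for $N$ follows from \eqref{ass} for $A$.

Finally, the $U$-linearity of $\kappa$ and \eqref{ayd} for $A$ give
\begin{align*}
\gamma^N_w\big(u_{(2)}\rightslice(\phi*n)\big)(wu_{(1)})
&=\big(\gamma_w(u_{(2)}\rightslice\phi)(wu_{(1)})\big)\lact u_{(3)}n\\
&=\big(u_{(1)}\gamma(\phi)\big)\lact u_{(2)}n=u\,\gamma^N(\phi*n).
\end{align*}
The expression with three Sweedler components is independent of representatives by \eqref{bal} and \eqref{lin}.
\end{proof}

Since $\kappa^{-1}=c_{U^*}$, we have $\gamma^N(f)=\sum_j\gamma\big(f(e_j)_{(-1)}\rightslice e^j\big)\lact f(e_j)_{(0)}$. This is the contraaction of \cite[Rem.~4.10]{Kow2}.

\begin{cor}
\label{corN}
In the situation of Proposition \ref{finite}, the operator \eqref{tau} makes $C(U,N)$ a cyclic operad with multiplication if and only if $(N,\gamma^N)$ is stable. In that case $\Ext^\bullet_U(A,N)$ is a BV algebra.
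\end{cor}

\begin{proof}
Stability is the condition $\tau=\id$ in degree zero, so it is necessary. It is sufficient by Theorem \ref{thmN}.
\end{proof}

This is \cite[Thm.~5.1(ii)]{Kow2}. There, the stability of $N$ is assumed in the proof but does not appear in the statement. It is not automatic, as \S\ref{hopf} shows.

\section{Examples}

\subsection{Hochschild cochains}
For $U=A\otimes_k\Aop$, the module $P_n$ is the $n$th term $A^{\otimes_k(n+2)}$ of the bimodule bar resolution. Restriction along $s$ identifies $C^\bullet(U,M)$ with the Hochschild cochains. Since $s(a)_+\otimes_\Aop s(a)_-=s(a)\otimes_\Aop1$, formula \eqref{tau} becomes
$$
(\tau f)(a_1,\ldots,a_n)=\gamma\big(a_1f(a_2,\ldots,a_n,-)\big),
$$
which is the operator of \cite[Thm.~1.3]{Kow2}.

\subsection{Group algebras}
\label{hopf}
Let $U=k\Gamma$ for a group $\Gamma$, let $A=k$, and let $\gamma$ be evaluation at $1$. Homogeneous cochains are the invariant functions on $\Gamma^{n+1}$, and $\tau$ permutes their arguments cyclically. The composition \eqref{homcomp} cuts a polygon along a diagonal and multiplies the values of $F$ and $G$ on the two pieces, as in \cite{GerVor}.

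Now let $\Gamma=\{1,g\}$, and let $k$ be a field of characteristic different from $2$. The algebra $N=k[x]/(x^2)$, with action $gx=-x$ and coaction $x\mapsto g\otimes x$, is a braided commutative Yetter-Drinfel'd algebra. The map $w\mapsto wx$ equals $\phi*x$, where $\phi(g)=1$ and $\phi(1)=-1$. Hence $\gamma^N_w(wx)=-x$. So $A$ is stable while $N$ is not, and the stability hypothesis in Corollary \ref{corN} cannot be omitted.

\end{document}
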